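\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\proofof#1{\noindent{\bf Proof of #1:}\hskip10pt}
\def\QED{\hfill $\Box$\vskip 2mm}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\F{{\mathcal F}}
\def\dd{{\rm d}}
\def\one{{\bf 1}}
\def\eps{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}
\centerline{\LARGE \bf A short proof of weak existence and uniqueness}
\vskip 2mm
\centerline{\LARGE \bf for the Langevin process}
\vskip 2mm
\centerline{\LARGE \bf with completely inelastic impacts}
\vskip 12mm

\noindent{\bf Summary. }{\small Bertoin proved that the second order stochastic differential equation for a Langevin particle with a completely inelastic boundary has a weak solution, unique in law. We give a short self-contained proof. Uniqueness comes from one observation: if we erase from any solution a set of times of small measure, what remains is, up to small vertical shifts, a sequence of i.i.d.\ excursions of the free Langevin process.}
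\vskip 5mm
\noindent{\bf A.M.S. Classification.} {\tt Primary 60 H 10. Secondary 60 J 55, 60 J 65}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A particle on the half-line is accelerated by a white noise, and loses all its speed whenever it meets the wall at $0$. Write $X_t$ for its position and $V_t$ for its velocity, which is taken to be c\`adl\`ag. If the particle starts at rest from the wall, its motion obeys the constraints
\begin{equation}\label{con}
X_t\geq 0\,,\qquad X_t=0\ \Rightarrow\ V_t=0\,,
\end{equation}
and the equation
\begin{equation}\label{sde}
X_t=\int_0^tV_s\,\dd s\,,\qquad V_t=B_t+A_t\,,\qquad A_t=-\sum_{0<s\leq t}V_{s-}\one_{\{X_s=0\}}\,.
\end{equation}
By a {\it solution} we mean an adapted process $X$ on a filtered probability space $(\Omega,(\F_t),\mathbb P)$, together with an $(\F_t)$-Brownian motion $B$, such that a.s.\ \eqref{con} and \eqref{sde} hold for all $t\geq0$. Since $X\geq 0$, we have $V_{s-}\leq 0$ whenever $X_s=0$. Thus $A$ is non-decreasing, and it is constant on every interval on which $X>0$.

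With a deterministic force, even a smooth one, such equations may have several solutions; see Bressan \cite{Bressan} and Ballard \cite{Ballard}. Bertoin, prompted by a question of Maury, discovered that with white noise there is uniqueness in law. To state his results, call {\it free Langevin process started from $(x,v)$} the process $x+vt+Y_t$, where
$$Y_t:=\int_0^tW_s\,\dd s$$
and $W$ is a standard Brownian motion. The first result describes the motion as a Markov process.

\begin{theorem}\label{T1}{\rm (Bertoin \cite{Be1})}
Exactly one law of a c\`adl\`ag strong Markov process $(X,V)$ on $\R_+\times\R$, started from $(0,0)$, has the following two properties.

\noindent{\rm (a)} Almost surely, $X_t=\int_0^tV_s\,\dd s$ and \eqref{con} hold for all $t$, and the zero set of $X$ has Lebesgue measure $0$.

\noindent{\rm (b)} Let $S$ be a stopping time of the augmented natural filtration of $X$. Given the past up to time $S$, on the event $\{S<\infty, X_S>0\}$, the process $X_{S+\cdot}$ stopped at its first zero has the law of a free Langevin process started from $(X_S,V_S)$ and stopped at its first zero.
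\end{theorem}

The second result, which is the subject of this note, identifies this process with the solution of the equation.

\begin{theorem}\label{T2}{\rm (Bertoin \cite{Be2})}
{\rm (i)} There is a solution of \eqref{con} and \eqref{sde} for which $X$ has the law described in Theorem \ref{T1}.

\noindent{\rm (ii)} For every solution of \eqref{con} and \eqref{sde}, $X$ has that law.
\end{theorem}

The difficulty is that impacts accumulate, so the equation cannot be solved from one impact to the next. The proof of (ii) in \cite{Be2} enlarges the probability space and inserts a piece of an independent Brownian path at every impact. One must then show that the spliced process is a Brownian motion, analyse two dual time-substitutions by means of a stable subordinator, and recover both $X$ and its clock through Skorohod's reflection.

We shall erase pieces of the path instead, only finitely many in any bounded time interval. Wait until the velocity reaches $\eps$, follow the particle {\it until it comes back to the height it had at that moment}, and start again. The particle does not touch the wall while it is being followed. Hence the pieces, each measured from its own starting height, are exactly i.i.d., with a law that does not depend on the solution. In between, the velocity is at most $\eps$. As $X$ has to stay nonnegative, this forces the erased time to be small, and uniqueness follows by letting $\eps\to0$.

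Section 2 deals with existence. There we keep Bertoin's construction and verify it directly. Section 3 contains the argument just outlined and completes the proof of Theorem \ref{T2}. In Section 4 we discuss related work and point out that the same argument gives the uniqueness in Theorem \ref{T1}. No result of \cite{Be1} or \cite{Be2} is assumed.

\vskip 2mm
\noindent{\bf Nota Bene.} Filtrations are replaced by their usual augmentations, and $\lambda$ is Lebesgue measure. We shall use the elementary fact that, a.s.,
\begin{equation}\label{osc}
t^{-3/2}Y_t\ \hbox{ is unbounded above and below, both as $t\to0+$ and as $t\to\infty$.}
\end{equation}
Indeed, $t^{-3/2}Y_t$ has a non-degenerate Gaussian law that does not depend on $t$. So for each $m$ the event $\{\limsup t^{-3/2}Y_t\geq m\}$ has positive probability by Fatou's lemma, hence probability one by the Brownian $0$-$1$ law at $0$ or at $\infty$. The same holds for $-Y$. In particular, a free Langevin process eventually takes negative values, whatever its starting point.

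\section{A weak solution}

The construction below is that of \cite{Be1}, and the formula for $B$ is that of \cite{Be2}. Let $({\mathcal W}_t)$ be the filtration of $W$, and set
$$R_t:=Y_t-\min_{0\leq s\leq t}Y_s\,,\qquad C_t:=\int_0^t\one_{\{R_s>0\}}\dd s\,,\qquad T_t:=\inf\{s\geq 0:C_s>t\}\,.$$
At a time when $Y$ equals its past minimum, its derivative cannot be positive, and $Y$ then decreases as long as $W$ is negative. In other words,
\begin{equation}\label{stay}
R_t=0\ \Rightarrow\ W_t\leq 0\ \hbox{ and }\ R=0\hbox{ on }[t,d(t)]\,,
\end{equation}
where $d(t):=\inf\{s\geq t:W_s=0\}$. In particular $C_\infty\geq\lambda(\{W>0\})=\infty$. So the $T_t$ are finite stopping times, right-continuous in $t$, and $C_{T_t}=t$.

\begin{proposition}\label{P1}
The processes
$$V_t:=W_{T_t}\,,\qquad X_t:=\int_0^tV_s\,\dd s\,,\qquad B_t:=\int_0^{T_t}\one_{\{R_s>0\}}\dd W_s$$
form a solution in the filtration $\F_t:={\mathcal W}_{T_t}$.
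\end{proposition}

To prove this, we cover the zero set of $R$ by stochastic intervals. Let $(q_n)_{n\geq1}$ enumerate the positive rationals and put $\rho_n:=\inf\{t\geq q_n:R_t=0\}$. Define recursively $u_n:=\rho_n$ if $\rho_n\notin\{q_n,u_1,\ldots,u_{n-1}\}$, and $u_n:=\infty$ otherwise. Then $u_n$ and $d_n:=d(u_n)$ are stopping times, and the finite $u_n$ list, without repetition, the right endpoints of the components of $\{R>0\}$. By \eqref{stay}, $R$ vanishes on the corresponding intervals $[u_n,d_n]$. These intervals are disjoint, because $R>0$ just before each of them.

\begin{lemma}\label{L1}
Almost surely, the intervals $[u_n,d_n]$ cover $\{R=0\}$ up to a set of Lebesgue measure $0$.
\end{lemma}

\proof Fix $q>0$ and let $g$ be the last zero of $W$ in $[0,q]$, so that $g>0$ a.s. By a classical result of L\'evy (see \cite{RY}, Section XII.3), $(g^{-1/2}W_{sg})_{0\leq s\leq1}$ is a Brownian bridge independent of $g$. The bridge is reversible, so $(W_{g-s})_{0\leq s\leq g}$ has the same law as $(W_s)_{0\leq s\leq g}$. Therefore
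$$R_g=\max_{0\leq s\leq g}\int_0^sW_{g-r}\,\dd r\quad\hbox{has the same law as}\quad\max_{0\leq s\leq g}Y_s\,,$$
and $R_g>0$ a.s.\ by \eqref{osc}.

If moreover $R_q=0$, the first zero of $R$ after $g$ is some $u_n\in\,]g,q]$. As $W$ does not vanish on $]g,q]$, we get $q\in[u_n,d_n]$. Fubini's theorem ends the proof. \QED

\proofof{Proposition \ref{P1}} The continuous martingale $\int_0^\cdot\one_{\{R_s>0\}}\dd W_s$ has bracket $C$, and $T$ is the inverse of $C$. So $B$ is an $(\F_t)$-Brownian motion by the Dambis-Dubins-Schwarz theorem (\cite{RY}, Theorem V.1.6).

Next we check \eqref{con}. The function $R$ is locally Lipschitz. Its derivative is $W$ on the open set $\{R>0\}$, and is $0$ a.e.\ on $\{R=0\}$, where $R$ is minimal. Thus
$$R_t=\int_0^tW_s\,\dd C_s=\int_0^{C_t}W_{T_s}\,\dd s=X_{C_t}\,,$$
and $X_t=R_{T_t}\geq0$. If we had $X_t=0$ and $V_t\neq0$, then by \eqref{stay} $C$ would be constant on a right neighborhood of $T_t$, contrary to the definition of $T_t$.

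It remains to compute $A:=V-B$. Lemma \ref{L1} and dominated convergence for stochastic integrals give, with convergence in probability,
$$A_t=\int_0^{T_t}\one_{\{R_s=0\}}\dd W_s=\sum_n\left(W_{d_n\wedge T_t}-W_{u_n\wedge T_t}\right).$$
Since $C$ is constant on $[u_n,d_n]$, we have $T_t\geq d_n$ if $C_{u_n}\leq t$, and $T_t\leq u_n$ otherwise. As $W_{u_n}\leq0=W_{d_n}$ when $u_n$ is finite, we obtain
$$A_t=\sum_{n:\,C_{u_n}\leq t}|W_{u_n}|\,.$$
This holds a.s.\ for all rational $t$, hence for all $t$ by right-continuity. So $A$ is the sum of its jumps, and these occur at times $s=C_{u_n}>0$, at which $X_s=R_{u_n}=0$. Finally, at any $s>0$ with $X_s=0$, \eqref{con} gives $A_s-A_{s-}=V_s-V_{s-}=-V_{s-}$. This proves \eqref{sde}. \QED

\section{Uniqueness in law}

For $\eps>0$, call {\it $\eps$-arch} a free Langevin process started from $(0,\eps)$ and killed at its first return to $0$. Its duration is positive, and finite by \eqref{osc}. A sequence of independent $\eps$-arches placed end to end therefore defines a continuous process indexed by $\R_+$. We denote its law by $\Q_\eps$.

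Now let $X$ be an arbitrary solution. Set $\beta_0:=0$ and, for $k\geq1$, define the stopping times
$$\alpha_k:=\inf\{t\geq\beta_{k-1}:V_t\geq\eps\}\,,\qquad\beta_k:=\inf\{t>\alpha_k:X_t=X_{\alpha_k}\}\,.$$
Let $Z^\eps$ be the process obtained by placing end to end the paths
$$e_k:=\left(X_{\alpha_k+t}-X_{\alpha_k}:\ 0\leq t\leq\beta_k-\alpha_k\right),\qquad k\geq1\,.$$

\begin{proposition}\label{P2}
{\rm (i)} The times $\alpha_k$ and $\beta_k$ are a.s.\ finite and tend to $\infty$. The process $Z^\eps$ has law $\Q_\eps$ and is independent of $\F_0$.

\noindent{\rm (ii)} As $\eps=1/n$ tends to $0$, $Z^\eps$ converges to $X$ uniformly on compact intervals, a.s.
\end{proposition}

\proofof{(i)} Assume that $\beta_{k-1}<\infty$ and $V_{\beta_{k-1}}\leq0$, as is the case for $k=1$. Then $\alpha_k$ is finite because $V\geq B$. By right-continuity, $\alpha_k>\beta_{k-1}$ and $V_{\alpha_k}\geq\eps$. Now \eqref{con} forces $X_{\alpha_k}>0$, so $V$ is continuous at $\alpha_k$ and $V_{\alpha_k}=\eps$.

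It follows that $X$ rises just after $\alpha_k$, and that $X\geq X_{\alpha_k}>0$ until time $\beta_k$. Hence $A$ is constant during that period, and
$$X_{\alpha_k+t}-X_{\alpha_k}=\eps t+\int_0^t(B_{\alpha_k+s}-B_{\alpha_k})\,\dd s\,,\qquad 0\leq t\leq\beta_k-\alpha_k\,.$$
By the strong Markov property of $B$, $e_k$ is an $\eps$-arch independent of $\F_{\alpha_k}$. In particular $\beta_k<\infty$. Also $V_{\beta_k}\leq0$, since $V$ is continuous at $\beta_k$ and $X$ returns to the level $X_{\alpha_k}$ from above. So the induction goes on.

As $e_1,\ldots,e_{k-1}$ are $\F_{\alpha_k}$-measurable, the $e_k$ are i.i.d.\ and independent of $\F_0$. Their durations then have an infinite sum, so $\beta_k\to\infty$. \QED

\proofof{(ii)} Denote the set of erased times by $D:=\bigcup_{k\geq1}[\beta_{k-1},\alpha_k[$, and put
$$\delta_\eps(t):=\lambda(D\cap[0,t])\,,\qquad H_t:=X_t-Z^\eps_{t-\delta_\eps(t)}\,.$$
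By construction, $H_t=X_t$ for $t\in D$ and $H_t=X_{\alpha_k}$ for $t\in[\alpha_k,\beta_k]$. So $H$ is continuous and nonnegative, follows $X$ on $D$, and is constant on each $[\alpha_k,\beta_k]$. Since $V\leq\eps$ on $D$,
\begin{equation}\label{key}
0\ \leq\ H_t=\int_{D\cap[0,t]}V_s\,\dd s\ \leq\ \eps t\,.
\end{equation}

The upper bound controls the error in space, and the lower bound controls the error in time. Indeed $|V|\leq2\eps-V$ on $D$, whence
$$\int_{D\cap[0,t]}|V_s|\,\dd s\leq2\eps t-H_t\leq2\eps t\,.$$
By Markov's inequality,
\begin{equation}\label{time}
\delta_\eps(t)\leq\lambda\left(\{s\leq t:|V_s|\leq\sqrt\eps\}\right)+2t\sqrt\eps\,.
\end{equation}
Now $V=B+A$ is a semimartingale whose quadratic variation has continuous part $t$. The occupation density formula (\cite{Protter}, Section IV.7) states that $\int_0^tf(V_s)\,\dd s=\int_\R f(a)L^a_t\,\dd a$ for bounded Borel $f$, where $L^a$ are the local times of $V$. Taking $f=\one_{\{0\}}$ gives, as noted in \cite{Be2},
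\begin{equation}\label{null}
\lambda(\{s\geq0:V_s=0\})=0\qquad\hbox{a.s.}
\end{equation}
Thus, a.s., \eqref{time} shows that $\delta_\eps(t)\to0$ for every $t$.

Every $r\in[0,t-\delta_\eps(t)]$ is of the form $s-\delta_\eps(s)$ with $s\leq t$. By \eqref{key},
$$|Z^\eps_r-X_r|\leq H_s+|X_s-X_r|\leq\eps t+\delta_\eps(t)\sup_{[0,t]}|V|\,.$$
The right-hand side tends to $0$, and $t$ is arbitrary. \QED

\proofof{Theorem \ref{T2}} A solution exists by Proposition \ref{P1}. By Proposition \ref{P2}, every solution $X$ is independent of $\F_0$, and its law is the weak limit $\Q$ of the $\Q_{1/n}$, which does not depend on the solution. We only have to check that a solution has the properties listed in Theorem \ref{T1}.

Property (a) follows from \eqref{con}, \eqref{sde} and \eqref{null}. Let $S$ be an $(\F_t)$-stopping time; replacing it by $S\wedge m$, we may suppose it finite. Put $\zeta:=\inf\{t\geq S:X_t=0\}$. Since $A$ is constant on $[S,\zeta[$, the path of $X$ between $S$ and $\zeta$ is that of the free Langevin process started from $(X_S,V_S)$ and driven by $B_{S+\cdot}-B_S$. This Brownian motion is independent of $\F_S$, which gives (b). Moreover $\zeta<\infty$ by \eqref{osc}.

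As $X_\zeta=V_\zeta=0$, the process $X_{\zeta+\cdot}$ is a solution in the filtration $(\F_{\zeta+t})$, driven by $B_{\zeta+\cdot}-B_\zeta$. Hence it has law $\Q$ and is independent of $\F_\zeta$. So, given $\F_S$, the process $X_{S+\cdot}$ is a free Langevin process started from $(X_S,V_S)$ and run until its first zero, followed by an independent path with law $\Q$. This conditional law depends only on $(X_S,V_S)$, and $V$ is the right-derivative of $X$. Thus $(X,V)$ is strong Markov. \QED

\section{Comments and a question}

Approximating a process near a singular point by one that is relaunched from a nearby state is a classical idea in the theory of recurrent extensions, and so is erasing the small pieces of a path; see for instance Blumenthal \cite{Blumenthal}. Jacob \cite{Jacob2} applied that theory, with $h$-transforms and renewal theory, to prove weak existence and uniqueness when the boundary is partially elastic. The study of arches goes back to McKean \cite{McKean}, and Jacob \cite{Jacob1} related arches with small initial velocity to the It\^o excursion measure of the process in Theorem \ref{T1}. The point which appears to be new here is to end each piece at its own starting height rather than at the wall. The unknown law of $X_{\alpha_k}$ then plays no role, so neither explicit distributions nor limit theorems for conditioned processes are needed. On the existence side, Lemma \ref{L1} replaces Lemma 2 of \cite{Be1}, whose proof goes through a stable process of index $1/3$. The time reversal used instead is the usual duality argument of fluctuation theory.

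The uniqueness in Theorem \ref{T1} was obtained in \cite{Be1} from excursion theory and Rogozin's solution of the two-sided exit problem for stable processes. It also follows from the proof of Proposition \ref{P2}. Apart from \eqref{con} and $X_t=\int_0^tV_s\,\dd s$, that proof used only the four facts below, and they hold for any strong Markov process with properties (a) and (b).
\begin{itemize}
\item $V$ is continuous wherever $X>0$. This comes from (b) applied at rational times.
\item \eqref{null} holds. Indeed $V\neq0$ a.e.\ on $\{X>0\}$ for the same reason, and $\{X=0\}$ is negligible by (a).
\item $e_k$ is an $\eps$-arch independent of the past. This is (b) with $S=\alpha_k$.
\item $V$ exceeds $\eps$ at arbitrarily large times. Indeed, a free Langevin process started from a positive height exceeds the velocity $\eps$ before hitting $0$ with positive probability. So, for some $t_0$, $V$ exceeds $\eps$ before time $t_0$ with positive probability. By (b) and \eqref{osc}, $(X,V)$ visits $(0,0)$ at arbitrarily large times, and the claim follows from the strong Markov property.
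\end{itemize}
Any such process therefore has law $\Q$.

Finally, Bertoin \cite{Be2} asked whether the solution is strong, and whether pathwise uniqueness holds. The present argument does not decide this. The law of $Z^\eps$ is the same for all solutions, but the intervals on which $Z^\eps$ reads the increments of $B$ are chosen by looking at $X$. Can they be recovered from $B$ alone?

\end{document}
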